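\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\MM}{\textnormal{Mult-MSSC}}
\newcommand{\dkt}{\mathrm{d}_{\mathrm{KT}}}
\newcommand{\dfr}{\mathrm{d}_{\mathrm{FR}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}

\title{The Approximability Threshold of Multistage Min-Sum Set Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

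\begin{document}
\maketitle

\begin{abstract}
In Multistage Min-Sum Set Cover (\MM), a list of $n$ elements serves a sequence of requested sets. Each request costs the position of its earliest element, and each swap of adjacent elements costs one. Fotakis, Kostopanagiotis, Nakos, Piliouras and Skoulakis (ICALP 2021) gave an $O(\log^2 n)$-approximation, and an $O(r^2)$-approximation for requests of size at most $r$. They proved hardness factors of $\Omega(\log n)$ and $\Omega(r)$, and conjectured that both squares are necessary.

We prove this conjecture. For general instances we also determine the leading constant: a deterministic polynomial-time algorithm achieves ratio $2\lceil\ln n\rceil^2$, while ratio $(2-\varepsilon)\ln^2 n$ is NP-hard for every $\varepsilon>0$. For each fixed $r\ge4$, ratio $2r^2$ is achievable and ratio $r^2-\varepsilon$ is NP-hard. Finally, we prove an $\Omega(r^2)$ lower bound for deterministic online algorithms, which matches the upper bound of Basiak, Bienkowski and Tatarczuk.
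\end{abstract}

\section{Introduction}

An instance of \emph{Multistage Min-Sum Set Cover} (\MM) consists of a set $U$ of $n$ elements, a starting order $\pi^0$ of $U$, and requests $R_1,\dots,R_T\subseteq U$. A solution chooses one permutation $\pi^t$ per request. It pays the number $\dkt(\pi^{t-1},\pi^t)$ of adjacent swaps needed to reach $\pi^t$, and the position $\pi^t(R_t)$ of the earliest element of $R_t$ in $\pi^t$. The instance is \emph{$r$-bounded} if no request has more than $r$ elements.

The case $r=1$ is offline List Update \cite{ST85}, which is already NP-hard \cite{Amb00}. The general problem comes from \cite{FKKSV20}, and its approximability was studied by Fotakis, Kostopanagiotis, Nakos, Piliouras and Skoulakis \cite{FKNPS21}. They obtained a randomized $O(\log^2 n)$-approximation and a deterministic $O(r^2)$-approximation, and showed that the problem inherits the $\Omega(\log n)$ and $\Omega(r)$ hardness of Set Cover. They conjectured that a ratio of $o(\log^2 n)$, or of $o(r^2)$, would give a sublogarithmic, or $o(r)$, ratio for Set Cover. To our knowledge, neither quadratic gap has been narrowed since.

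\paragraph{Motivation.}
\MM{} models a ranking shown to a stream of users, each of whom scrolls until the first item of interest, when changing the ranking is itself costly. Without changes over time, the approximability threshold is exactly $4$ \cite{FLT04}. It is natural to ask for an equally precise answer when the ranking may change. Moreover, the optimum of \MM{} is the benchmark for the online problem, where the same gap between $r$ and $r^2$ appears \cite{BM23,BBT23}.

\paragraph{Contribution and Techniques.}
Our main result is that the approximability threshold of \MM{} is $(2+o(1))\ln^2n$. The table lists all our bounds. The offline lower bounds assume $\mathrm P\ne\mathrm{NP}$.

\begin{center}
\begin{tabular}{l|cc|cc}
 & \multicolumn{2}{c|}{previously} & \multicolumn{2}{c}{this paper}\\
 & lower & upper & lower & upper\\\hline
general requests & $\Omega(\log n)$ \cite{FKNPS21} & $O(\log^2n)$ \cite{FKNPS21} & $(2-\varepsilon)\ln^2n$ & $2\lceil\ln n\rceil^2$\\
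fixed $r\ge4$ & $\Omega(r)$ \cite{FKNPS21} & $O(r^2)$ \cite{FKNPS21} & $r^2-\varepsilon$ & $2r^2$\\
online, deterministic & $\Omega(r)$ \cite{FKKSV20} & $O(r^2)$ \cite{BBT23} & $r^2/8$ & --
\end{tabular}
\end{center}

The squares have a simple source (Theorem~\ref{t:square}). Suppose that many disjoint copies of a Set Cover instance are requested in cyclic order. A solution whose covers are $\alpha$ times too large moves $\alpha$ times too many elements to the front. Each of these elements has also sunk $\alpha$ times too deep when its turn comes again. This proves the conjecture of \cite{FKNPS21}.

Our algorithm (Theorem~\ref{t:alg}) uses the coupled threshold rounding of \cite{FKNPS21}, which builds on \cite{BGK10,SW11}. We apply it to a relaxation of \MM{} itself, rather than of its move-to-front restriction, and we count inversions pair by pair. One analysis then gives both upper bounds, and the rounding can be derandomized.

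The factor $2$ in these bounds comes from comparing two distances on permutations, and it may look like an artifact. Most of our work goes into showing that it is not (Theorem~\ref{t:hard}). Sweeping back and forth through a group of elements costs half as much as cycling through it, and this saving disappears when many groups sweep at different times. We hide the right timing in the solution of a Label Cover instance. An algorithm could avoid the sweeps by keeping a few spare elements, so we nest the construction over many time scales and show that spare elements help on only a few of them. The covering part of the reduction follows the hardness proofs for Set Cover \cite{LY94,Fei98,Mos15,DS14}. The nested schedule is the new ingredient.

The online lower bound (Theorem~\ref{t:online}) follows from a short adversary argument.

\paragraph{Other Related Work.}
For static Min-Sum Set Cover, the greedy algorithm has ratio $4$, and this is optimal \cite{FLT04}. The variant in which a request needs several of its elements has constant-factor approximations \cite{BGK10,SW11}; see \cite{BZ26} for a recent ratio of $4.509$. Online, the deterministic competitive ratio against the best fixed permutation is $\Theta(r)$ \cite{FKKSV20}. Against the optimum of \MM, Bienkowski and Mucha \cite{BM23} gave a randomized $O(r^2)$-competitive algorithm. Basiak, Bienkowski and Tatarczuk \cite{BBT23} achieved $O(r^2)$ deterministically, and proved a matching lower bound for a class of algorithms that contains theirs.

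\section{Preliminaries and Basic Definitions}

We write $[k]=\{1,\dots,k\}$ and $z_+=\max\{z,0\}$. Throughout, $n\ge3$ and requests are nonempty. The \emph{Kendall tau distance} $\dkt(\pi,\sigma)$ counts the pairs of elements that $\pi$ and $\sigma$ order differently. We denote by $\OPT$ the minimum of $\sum_t\big(\dkt(\pi^{t-1},\pi^t)+\pi^t(R_t)\big)$, and call its two parts the \emph{moving cost} and the \emph{covering cost}.

\begin{definition}[Footrule Distance]
Let $A$ be a doubly stochastic matrix with rows indexed by $U$ and columns by $[n]$. Put $A_e(i)=\sum_{j\le i}A_{ej}$ for $0\le i\le n$. For two such matrices, let $\dfr(A,B)=\sum_{e}\sum_{i}|A_e(i)-B_e(i)|$.
\end{definition}

We identify permutations with permutation matrices. For these, $\dfr$ is the total displacement of the elements. An adjacent swap displaces two elements by one, so $\dfr\le2\dkt$ \cite{DG77}.

Our lower bounds work with the following restricted solutions.

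\begin{definition}[Selection]
A \emph{selection} for $R_1,\dots,R_T$ is a sequence $e_1,\dots,e_T$ with $e_t\in R_t$. Starting from $\pi^0$, move $e_1,e_2,\dots$ to the front in turn. The \emph{depth} $d_t$ is the number of elements that $e_t$ passes. The \emph{cost} of the selection is $\sum_t(d_t+2)$.
\end{definition}

\begin{definition}[Reuse Cost]
Let $x$ be a finite sequence of symbols, and let $u(x)$ be the number of distinct symbols in it. The \emph{reuse cost} of an entry is the number of distinct symbols strictly between it and the previous occurrence of the same symbol. It is $0$ for a first occurrence. We write $w(x)$ for the sum of all reuse costs.
\end{definition}

\begin{claim}\label{c:depth}
Let $e_1,\dots,e_T$ be a selection.
\begin{enumerate}
\item If $e_t$ is not among $e_{t'+1},\dots,e_{t-1}$, then $d_t\ge u(e_{t'+1},\dots,e_{t-1})$. Equality holds if $e_{t'}=e_t$.
\item Let $x$ be a contiguous part of the selection, and let $\psi$ be any map on its elements. The depths in $x$ sum to at least $w(\psi(x))$.
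\end{enumerate}
\end{claim}
\begin{proof}
The elements $e_{t'+1},\dots,e_{t-1}$ all precede $e_t$ when it is moved. If $e_{t'}=e_t$, no other element does. For the second part, apply the first with $t'$ the previous occurrence of $\psi(e_t)$ in $\psi(x)$.
\end{proof}

Move-to-front solutions are known to be optimal up to a constant factor \cite{FKNPS21,BM23}. We cannot afford that factor. The potential argument of Sleator and Tarjan \cite{ST85} removes it for the \emph{doubled instance} $R_1,R_1,R_2,R_2,\dots,R_T,R_T$.

\begin{lemma}\label{l:double}
Consider a solution of the doubled instance. Let $\sigma^t$ be the one of its two permutations for $R_t$ with the smaller covering cost (the first in case of a tie). Let $e_t$ be the earliest element of $R_t$ in $\sigma^t$. Then the selection $e_1,\dots,e_T$ costs no more than the solution. Moreover, the optimum of the doubled instance equals the minimum cost of a selection.
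\end{lemma}
\begin{proof}
Let $\omega^t$ be the move-to-front list after $e_t$ is moved, with $\omega^0=\sigma^0=\pi^0$. Put $p_t=\sigma^t(R_t)$ and $\Phi_t=\dkt(\omega^t,\sigma^t)$. At most $p_t-1$ of the $d_t$ elements passed by $e_t$ precede it in $\sigma^t$. Hence
\[
\Phi_t\le\dkt(\omega^{t-1},\sigma^t)+2(p_t-1)-d_t\le\Phi_{t-1}+\dkt(\sigma^{t-1},\sigma^t)+2(p_t-1)-d_t .
\]
Summing gives $\sum_t(d_t+2)\le\sum_t(\dkt(\sigma^{t-1},\sigma^t)+2p_t)$, which is at most the cost of the solution. Conversely, any selection gives a solution of equal cost: use $\omega^t$ for both copies of $R_t$.
\end{proof}

\begin{definition}[Cyclic Instance]
Let $\cQ$ be a sequence of $|\cQ|$ requests on a ground set $V$, and let $\kappa,P\ge1$. Take $\kappa$ disjoint copies of $V$, in any starting order. A \emph{batch} is the sequence $\cQ$ on one copy. A \emph{pass} consists of one batch on each of the copies $1,\dots,\kappa$, in this order. The instance $\cI(\cQ,\kappa,P)$ is the doubled instance of $P$ consecutive passes. Its selections are those of the sequence before doubling.
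\end{definition}

\begin{lemma}\label{l:cyclic}
The instance $\cI(\cQ,\kappa,P)$ has the following properties.
\begin{enumerate}
\item If $x$ is a selection for $\cQ$ with $u(x)\le u_0$, then
$\OPT\le P\kappa\big(w(x)+2|\cQ|+\kappa u_0^2\big)+\kappa^2u_0|V|$.
\item A selection that uses at least $h$ distinct elements in every batch costs at least $(P-1)\kappa(\kappa-1)h^2$.
\item A selection that uses $\bar u$ distinct elements per batch on average costs at least $P(\kappa\bar u)^2/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
All three parts use Claim~\ref{c:depth}(1).

(1) Use $x$ in every batch. Repeated occurrences within a batch have total depth $w(x)$. A batch has at most $u_0$ first occurrences. Each has depth at most $\kappa|V|$ in the first pass, and at most $\kappa u_0$ afterwards.

(2) A batch after the first pass has at least $h$ first occurrences. The preceding $\kappa-1$ batches lie on the other $\kappa-1$ copies, so each such occurrence has depth at least $(\kappa-1)h$.

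(3) The $j$-th distinct element of a pass has depth at least $j-1$ at its first occurrence in that pass. A pass with $v$ distinct elements therefore costs at least $v^2/2$. The average of $v$ is $\kappa\bar u$, and convexity gives the bound.
\end{proof}

\section{Tight Bounds for Multistage Min-Sum Set Cover}

We first show that \MM{} squares the hardness of Set Cover. We write Set Cover in hitting form: given nonempty sets $Q_1,\dots,Q_m\subseteq V$ with $|V|=N$, find a smallest \emph{cover}, that is, a subset of $V$ meeting every $Q_i$. In the usual form, the condition $|Q_i|\le r$ says that every point lies in at most $r$ sets.

\begin{theorem}\label{t:square}
For every $\varepsilon>0$ there is a polynomial-time reduction from Set Cover to \MM{} with $n=O_\varepsilon(Nm)$ and $r=\max_i|Q_i|$, under which every $\gamma$-approximate solution yields a $(1+\varepsilon)\sqrt\gamma$-approximate cover.
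\end{theorem}
\begin{proof}
Let $D\ge2$ be an integer. Take $\cI(\cQ,\kappa,P)$ with $\cQ=(Q_1,\dots,Q_m)$, $\kappa=2mD$ and $P=ND$. An optimal cover, of size $h^*$, gives a selection $x$ for $\cQ$ with $u(x)\le h^*$ and $w(x)+2m\le m(h^*+1)\le2m(h^*)^2$. By Lemma~\ref{l:cyclic}(1),
\[
\OPT\le(1+2/D)\,P\kappa^2(h^*)^2 .
\]
Turn a $\gamma$-approximate solution into a selection by Lemma~\ref{l:double}. The elements selected in any one batch form a cover. Output the smallest of these covers, and let $h$ be its size. By Lemma~\ref{l:cyclic}(2), $(1-1/D)^2P\kappa^2h^2\le\gamma\,\OPT$. So $h\le(1+\varepsilon)\sqrt\gamma\,h^*$ when $D$ is large enough.
\end{proof}

Both parts of the conjecture of \cite{FKNPS21} follow. For fixed $r$ we get explicit factors.

\begin{corollary}\label{c:r}
Let $\varepsilon>0$. On $r$-bounded instances, it is NP-hard to approximate \MM{} within $(r-1)^2-\varepsilon$ for every $r\ge3$, and within $r^2-\varepsilon$ for every $r\ge4$.
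\end{corollary}
\begin{proof}
Weighted vertex cover in $r$-uniform hypergraphs is NP-hard to approximate within any constant below $r-1$ for $r\ge3$ \cite{DGKR05}. By a recent result of Karthik and Minzer \cite{KM26}, it is NP-hard within any constant below $r$ for $r\ge4$. To apply Theorem~\ref{t:square}, we remove the weights in the standard way.

Let $W^*>0$ be the optimal weight, and compute $W\in[W^*,rW^*]$ with an $r$-approximation algorithm. Remove the vertices heavier than $W$ from all hyperedges, and put $\zeta=\varepsilon W/(rN)$. Replace a vertex of weight $y$ by $\lfloor y/\zeta\rfloor+1$ twins. Replace a hyperedge by all sets that contain one twin of each of its vertices. For fixed $r$ this has polynomial size. A cover must contain all twins of some vertex of each original hyperedge, so a cover of size $h$ gives one of weight at most $\zeta h$. The new optimum is at most $W^*/\zeta+N\le(1+\varepsilon)W^*/\zeta$.
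\end{proof}

Our algorithm rounds the following relaxation.

\begin{definition}\label{d:lp}
Let $\cov(A,R)=\sum_{i=0}^{n-1}\big(1-\sum_{e\in R}A_e(i)\big)_+$. \emph{Fractional-MSSC} asks for doubly stochastic matrices $A^1,\dots,A^T$ that minimize
\[
\sum_{t=1}^T\Big(\tfrac12\,\dfr(A^{t-1},A^t)+\cov(A^t,R_t)\Big),\qquad\text{where }A^0=\pi^0 .
\]
\end{definition}

This is a linear program of polynomial size. Its value is at most $\OPT$, because $\cov(\pi,R)=\pi(R)$ and $\dfr\le2\dkt$ on permutations.

\begin{algorithm}[ht]
\caption{Threshold Rounding for \MM}\label{alg:round}
\textbf{Input:} Requests $R_1,\dots,R_T$ of size at most $r$, and a permutation $\pi^0$.\\
\textbf{Output:} Permutations $\pi^1,\dots,\pi^T$.
\begin{algorithmic}[1]
\STATE Compute an optimal solution $A^0,\dots,A^T$ of Fractional-MSSC. Set $\alpha=\min\{r,\lceil\ln n\rceil\}$.
\STATE For each $e\in U$, draw $\theta_e$ independently and uniformly from $(0,1/\alpha]$.
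\STATE Let $\prec$ be the order $\pi^0$ or its reverse, according to a fair coin.
\FOR{$t=1,\dots,T$}
\STATE Let $I^t_e=\min\{i: A^t_e(i)\ge\theta_e\}$ for each $e\in U$.
\STATE Obtain $\pi^t$ by sorting the elements by $I^t_e$, breaking ties by $\prec$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{t:alg}
The expected cost of Algorithm~\ref{alg:round} is at most $2\min\{r,\lceil\ln n\rceil\}^2\cdot\OPT$. A solution within the same bound can be found in deterministic polynomial time.
\end{theorem}

Squaring the $(1-\varepsilon)\ln n$ hardness of Set Cover cannot give more than $\ln^2n$. Our main theorem supplies the missing factor.

\begin{theorem}\label{t:hard}
For every $\varepsilon\in(0,1)$, it is NP-hard to approximate \MM{} within $(2-\varepsilon)\ln^2n$.
\end{theorem}

The proof is built on the following effect.

\begin{example}\label{ex:sweep}
Consider the sequence $1,\dots,K,\;K,\dots,1,\;1,\dots,K,\;\dots$, which sweeps back and forth through a group of $K$ symbols. Each sweep after the first has reuse cost $K(K-1)/2$. Now let $q$ disjoint groups take turns, each doing one sweep per round. Each round after the first costs $qK\big((q-1)K+(K-1)/2\big)$. For large $q$ and $K$, this is about $2q^2$ times the cost for one group.
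\end{example}

Our last result concerns \emph{online} algorithms, which choose $\pi^t$ knowing only $R_1,\dots,R_t$. Such an algorithm is \emph{$\gamma$-competitive} if its cost is at most $\gamma\,\OPT$ plus a term that does not depend on the requests. In \cite{FKKSV20,BM23,BBT23} the algorithm must pay for a request before reacting to it. That only restricts the algorithm, and it changes $\OPT$ by at most $n$, so our lower bound holds there too.

\begin{theorem}\label{t:online}
For every $r\ge1$ and all sufficiently large $n$, no deterministic online algorithm is $(r^2/8)$-competitive on $r$-bounded instances with $n$ elements.
\end{theorem}

Together with \cite{BBT23}, this shows that the deterministic competitive ratio is $\Theta(r^2)$. Sections~\ref{s:alg}, \ref{s:hard} and~\ref{s:online} prove the three theorems.

\section{Proof of Theorem~\ref{t:alg}}\label{s:alg}

Define $I^0_e$ by the rule of Step~5. It is the position of $e$ in $\pi^0$, so the rounding of $A^0$ is $\pi^0$. Each $\theta_f$ has density $\alpha$, and therefore
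\begin{equation}\label{eq:density}
\sum_{f\in U}\Pr[I^t_f=i]\le\alpha\sum_{f\in U}A^t_{fi}=\alpha\qquad\text{for all $t$ and $i$.}
\end{equation}

\begin{lemma}\label{l:move}
$\E[\dkt(\pi^{t-1},\pi^t)]\le\alpha^2\,\dfr(A^{t-1},A^t)$.
\end{lemma}
\begin{proof}
Call $(I^{t-1}_e,e)$ and $(I^t_e,e)$ the old and the new \emph{key} of $e$. Keys are compared by index and then by $\prec$. For $f\ne e$, let $n_{ef}\in\{0,1,2\}$ count how many of the old and the new key of $f$ lie between the two keys of $e$.

Suppose that $\{e,f\}$ is inverted. Replace the old keys by the new ones, first for $e$ and then for $f$. One of the two replacements changes the order. So the old key of $f$ lies between the keys of $e$, or the new key of $e$ lies between the keys of $f$. The same holds with $e$ and $f$ exchanged, which gives $n_{ef}+n_{fe}\ge2$. Hence
\[
\dkt(\pi^{t-1},\pi^t)\le\frac12\sum_e\sum_{f\ne e}n_{ef}.
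\]

Condition on $\theta_e$, and let $i\le i'$ be the two indices of $e$. If $i=i'$, every $n_{ef}$ is $0$. Otherwise, a key of $f$ lies between the keys of $e$ in three cases: its index is strictly between $i$ and $i'$; its index is $i$ and $e\prec f$; or its index is $i'$ and $f\prec e$. The coin, $\theta_e$ and $\theta_f$ are independent. Applying \eqref{eq:density} at times $t-1$ and $t$ gives
\[
\E\Big[\frac12\sum_{f\ne e}n_{ef}\;\Big|\;\theta_e\Big]\le\alpha\Big(i'-i-1+\frac12+\frac12\Big)=\alpha\,|I^t_e-I^{t-1}_e|.
\]
Finally, $|I^t_e-I^{t-1}_e|$ counts the $j$ for which exactly one of $A^{t-1}_e(j)$ and $A^t_e(j)$ is at least $\theta_e$. Its expectation is at most $\alpha\sum_j|A^t_e(j)-A^{t-1}_e(j)|$. Summing over $e$ completes the proof.
\end{proof}

\begin{lemma}\label{l:cover}
$\E[\pi^t(R_t)]\le2\alpha^2\,\cov(A^t,R_t)$.
\end{lemma}
\begin{proof}
Put $z_i=(1-\sum_{e\in R_t}A^t_e(i))_+$ and $c=\cov(A^t,R_t)=\sum_{i<n}z_i$. Note that $c\ge z_0=1$. Let $I=\min_{e\in R_t}I^t_e$. An element that precedes all of $R_t$ lies outside $R_t$ and has index at most $I$. The indices outside $R_t$ are independent of $I$, so \eqref{eq:density} gives $\E[\pi^t(R_t)]\le1+\alpha\,\E[I]$. Moreover,
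\[
\E[I]=\sum_{i=0}^{n-1}\Pr[I>i]=\sum_{i=0}^{n-1}\ \prod_{e\in R_t}\big(1-\alpha A^t_e(i)\big)_+ .
\]
If $\alpha=r$, the smallest factor of the $i$-th product is at most $z_i$. Then $\E[\pi^t(R_t)]\le1+\alpha c\le2\alpha^2c$. Otherwise $\alpha=\lceil\ln n\rceil\ge2$. The $i$-th product is then at most $\exp(-\alpha(1-z_i))$, which by convexity is at most $z_i+\exp(-\alpha)\le z_i+1/n$. So $\E[\pi^t(R_t)]\le1+\alpha(c+1)\le(2\alpha+1)c\le2\alpha^2c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:alg}]
By Lemmas~\ref{l:move} and~\ref{l:cover}, the expected cost is at most $2\alpha^2$ times the value of Fractional-MSSC, and hence at most $2\alpha^2\,\OPT$.

We derandomize by conditional expectations. The numbers $A^t_e(i)$ cut $(0,1/\alpha]$ into $O(nT)$ intervals, and only the interval containing $\theta_e$ matters. Try both values of the coin, and fix these intervals one element at a time. The cost is $T$ plus a sum of polynomially many indicators. They are of two kinds: ``$\{e,f\}$ is inverted at time $t$'' and ``$f\notin R_t$ precedes all of $R_t$ in $\pi^t$''. The first depends on two thresholds. Given $\theta_f$, the second is a conjunction of independent events on single thresholds. So every conditional expectation can be computed in polynomial time.
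\end{proof}

\section{Proof of Theorem~\ref{t:hard}}\label{s:hard}

Fix a prime $F\ge17$, large in terms of $\varepsilon$, and put $L=F^3$. The proof has two steps.
\begin{enumerate}
\item We design a schedule in which each label visits one \emph{cell} per step. Following $q$ labels at a time costs about $2q^2$ times as much as following one label. This remains true if the followed labels may change freely, as long as few (label, cell) pairs are used in total.
\item We build requests from a Label Cover instance. If it is satisfiable, it suffices to follow one label, with $F$ elements per cell. If its value is small, every cheap selection must follow $q\approx F\ln n$ labels in most steps.
\end{enumerate}

We begin with the schedule. Let the label set $\Lambda$ be a vector space of size $H\ge F$ over the field with $F$ elements, and identify this field with $[F]$. Let $\Lambda^*$ be the set of the $H$ linear maps $\Lambda\to[F]$. Two distinct labels have the same image under exactly a $1/F$ fraction of these maps. Given an integer $m\ge1$, put
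\[
k_0=m,\qquad k_j=(2F^2H)^j\ \ (j\in[L]),\qquad K_j=k_0k_1\cdots k_j,\qquad N_j=2FHk_j\ \ (j\in[L]).
\]
The set of cells is $C=[k_0]\times\dots\times[k_L]$. We write $c[j]$ for coordinate $j$ of a cell $c$.

\begin{definition}[Schedule]\label{d:schedule}
Let $\cD_0=[k_0]$, and let $\cD_j=\Lambda^*\times[k_j]\times[2F]\times[F]\times[k_j]$ for $j\in[L]$. The \emph{steps} are the tuples $\tau=(\tau_L,\dots,\tau_0)\in\cD_L\times\dots\times\cD_0$. Both the steps and each $\cD_j$ are ordered lexicographically. At step $\tau$, label $\lambda$ visits the cell $c=c_\lambda(\tau)$ defined as follows. We set $c[0]=\tau_0$. For $j\in[L]$ and $\tau_j=(\varphi,\rho,y,f,g)$, we set
\[
c[j]=\begin{cases}
g&\text{if $\varphi(\lambda)=f$ and $y$ is odd,}\\
k_j+1-g&\text{if $\varphi(\lambda)=f$ and $y$ is even,}\\
\rho&\text{if $\varphi(\lambda)\ne f$.}
\end{cases}
\]
A \emph{$j$-block} is the interval of steps obtained by fixing $\tau_L,\dots,\tau_{j+1}$. For $j\ge1$, its \emph{sub-blocks} are the $(j-1)$-blocks inside it; they are indexed by $\cD_j$. The $Fk_j$ sub-blocks that share $(\varphi,\rho,y)$ form a \emph{round}, so a $j$-block has $N_j$ rounds.
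\end{definition}

In words, $\varphi$ splits the labels into $F$ classes. In each round the classes take turns to sweep through all values of coordinate $j$, while the other classes rest at the value $\rho$. The direction of the sweep alternates from round to round.

Let $M=N_LK_L^2$, let $n_j$ be the number of $j$-blocks, and let $\Theta$ be the number of steps. The first part of the next claim makes all levels equally expensive.

\begin{claim}\label{c:schedule}
The schedule has the following properties.
\begin{enumerate}
\item $n_jN_jK_j^2=M$ for all $j\in[L]$, and $\Theta m=M/(2FH)$.
\item There are $2^L$ maps $\bar c_J$ from steps to cells, each taking all values equally often, such that $c_\lambda(\tau)$ is always one of the cells $\bar c_J(\tau)$.
\end{enumerate}
\end{claim}
\begin{proof}
We have $n_L=1$ and $n_{j-1}=n_jN_jFk_j$. For $j\ge2$ we also have $FN_{j-1}=k_j$, so $n_{j-1}N_{j-1}K_{j-1}^2=n_jN_jK_j^2$. Further, $\Theta m=n_0k_0^2=n_1N_1Fk_1k_0^2=MF/k_1=M/(2FH)$.

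For $J\subseteq[L]$, let $\bar c_J(\tau)$ have coordinate $0$ equal to $\tau_0$. Its coordinate $j\ge1$ is the sweep value ($g$ or $k_j+1-g$, by the parity of $y$) if $j\in J$, and the rest value $\rho$ otherwise. For a uniformly random step, these coordinates are independent and uniform.
\end{proof}

The next two lemmas extend the two halves of Example~\ref{ex:sweep}. They concern sequences that are a concatenation of \emph{pieces}, one for each step, in the order of the steps.

\begin{lemma}\label{l:one}
Let $\lambda\in\Lambda$ and $G\subseteq[F]$. Suppose that the piece of $x$ for each step $\tau$ has length $m$, and that its set of symbols is exactly $G\times\{c_\lambda(\tau)\}$. Then
\[
w(x)\le(1+1/F)\,F^2LM/2+F\,\Theta m .
\]
\end{lemma}

\begin{lemma}\label{l:many}
Suppose that the piece of $x$ for each step $\tau$ consists of pairs of the form $(\lambda,c_\lambda(\tau))$ with $\lambda\in\Lambda$. Let $q$ be a positive integer, and let $\beta$ be the fraction of pieces with fewer than $q$ distinct pairs. Then
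\[
w(x)\ge LMq^2\Big(1-2\beta-\frac2F-\frac1q\Big)-4FMq\,\frac{u(x)}{K_L}.
\]
\end{lemma}

The last term does not grow with $L$. This is what we gain by nesting the levels.

For the second step, a \emph{Label Cover} instance is a bipartite multigraph with edge set $E$, label sets $\Sigma$ on the left and $\Lambda$ on the right, and a partial map $p_\eta:\Sigma\to\Lambda$ for each edge $\eta$. A labeling satisfies $\eta$ if $p_\eta$ sends the label of its left end to the label of its right end. The \emph{value} is the largest fraction of edges that a labeling satisfies. We use the following theorem of Dinur and Steurer, which builds on \cite{MR10}.\footnote{The theorem in \cite{DS14} holds for every constant exponent of $\log s$, and it allows edge weights. Replacing an edge of probability $p$ by $\lfloor2|E|p\rfloor$ parallel edges removes the weights. This keeps a satisfiable instance satisfiable and at most doubles the value.}

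\begin{theorem}[\cite{DS14}]\label{t:DS}
Given a Label Cover instance with $|E|,|\Sigma|,|\Lambda|\le s$, where $s$ is polynomial in the input length, it is NP-hard to decide whether its value is $1$ or at most $\delta=1/\log^3s$.
\end{theorem}

We also need two standard ingredients of Set Cover reductions. The first is a form of list-agreement soundness \cite{Fei98,Mos15}. The second is the partition system of Naor, Schulman and Srinivasan \cite{NSS95}. A \emph{star} is a tuple $(o_i,p_i)_{i\in[F]}$, where $o_i\in E$ and $p_i:\Sigma\to\Lambda$ is a partial map.

\begin{lemma}\label{l:stars}
From a Label Cover instance as above, one can construct in polynomial time a nonempty multiset $\cS$ of at most $2s^{2F}$ stars with the following properties.
\begin{enumerate}
\item For all $i\in[F]$ and $o\in E$, at most a $2/|E|$ fraction of the stars have $o_i=o$.
\item If the value is $1$, there is a map $a:E\to\Sigma$ such that in each star the labels $p_i(a(o_i))$, $i\in[F]$, are defined and equal.
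\item Suppose that the value is at most $\delta$. Let $i\ne i'$, and for each $o\in E$ let $\cL(o),\cL'(o)\subseteq\Sigma$ have size at most $\ell$. Then $p_i(\cL(o_i))$ meets $p_{i'}(\cL'(o_{i'}))$ in at most a $2\ell^2\delta$ fraction of the stars.
\end{enumerate}
\end{lemma}

\begin{lemma}[\cite{NSS95}]\label{l:partition}
For $2\le q=O(\log H)$, one can construct in time polynomial in $H$ a set $Z\subseteq[F]^\Lambda$ of size at most $\big(\frac F{F-1}\big)^qH^{1+o(1)}$ with the following property. For every $\Lambda'\subseteq\Lambda$ with $|\Lambda'|\le q$ and every $\iota:\Lambda'\to[F]$, some $z\in Z$ has $z_\lambda\ne\iota(\lambda)$ for all $\lambda\in\Lambda'$.
\end{lemma}

The four lemmas are proved in Sections~\ref{s:one}--\ref{s:tools}. We first derive the theorem from them.

\begin{proof}[Proof of Theorem~\ref{t:hard}]
Take an instance from Theorem~\ref{t:DS}. We may assume that $s$ is large in terms of $F$. Add unused labels so that $H=|\Lambda|$ is a power of $F$ with $s\le H<Fs$. Put
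\[
q=\lceil\Gamma(F-1)(F-2)\ln s\rceil,
\]
where $\Gamma$ depends only on $F$ and is fixed below. Take $\cS$ and $Z$ from Lemmas~\ref{l:stars} and~\ref{l:partition}, and use the schedule with $m=|Z|$.

\medskip\noindent\emph{The instance.}
Let $V=[F]\times E\times\Sigma\times C$. The sequence $\cQ$ consists of one \emph{run} for each star $S=(o_i,p_i)_{i\in[F]}$ in $\cS$. The run goes through the steps in order. At step $\tau$ it issues, for each $z\in Z$, the request
\[
R(S,\tau,z)=\big\{(i,o_i,a,c_\lambda(\tau))\ :\ i\in[F],\ a\in\Sigma,\ \lambda=p_i(a)\text{ is defined},\ z_\lambda=i\big\}.
\]
Thus $|\cQ|=|\cS|\Theta m$. If some request is empty, the completeness argument below shows that the value is not $1$, and we are done. Put
\[
Y=|\cS|F^2LM/2,\qquad u_0=F|E|K_L,\qquad\kappa=\big\lceil Y/(Fu_0^2)\big\rceil,\qquad P=|\Sigma| .
\]
The reduction outputs $\cI(\cQ,\kappa,P)$. Since $N_L\ge N_1\ge4F^3s^2$, the ratio $Y/u_0^2=|\cS|LN_L/(2|E|^2)$ is at least $F$. Hence
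\begin{equation}\label{eq:kappa}
Y/F\le\kappa u_0^2\le2Y/F .
\end{equation}

The number of elements is $n=\kappa u_0|\Sigma|$. Neither $\kappa$ nor $K_L/m$ depends on $q$ or $m$, and both are at most $s^{O_F(1)}$. We can therefore fix an integer $\Gamma$ so that $n\le ms^{\Gamma-2}$. For large $s$, Lemma~\ref{l:partition} gives $m\le s^2\exp(q/(F-1))$. So the reduction takes polynomial time, and
\begin{equation}\label{eq:size}
\ln n\le\frac q{F-1}+\Gamma\ln s\le\frac q{F-2}.
\end{equation}

\medskip\noindent\emph{Completeness.}
Suppose that the value is $1$, and take the map $a$ of Lemma~\ref{l:stars}(2). In the run of a star $S$, let $\lambda$ be the common value of the $p_i(a(o_i))$. From $R(S,\tau,z)$ select the element $(i,o_i,a(o_i),c_\lambda(\tau))$ with $i=z_\lambda$. This defines a selection $x$ for $\cQ$. It uses only elements of the form $(i,o,a(o),c)$, so $u(x)\le u_0$.

Up to renaming symbols, each run satisfies Lemma~\ref{l:one} with $G=\{z_\lambda:z\in Z\}$. That lemma accounts for all entries except the first occurrences within a run. There are at most $FK_L$ of these per run, each of reuse cost at most $u_0$. We have $FK_Lu_0=F^2|E|K_L^2\le M$, and Claim~\ref{c:schedule}(1) gives $(F+2)\Theta m\le M$. Therefore
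\[
w(x)+2|\cQ|\le(1+1/F)Y+2|\cS|M\le(1+2/F)Y .
\]
Since $|V|=Pu_0$, Lemma~\ref{l:cyclic}(1) and \eqref{eq:kappa} give
\begin{equation}\label{eq:yes}
\OPT\le P\kappa\big((1+2/F)Y+2\kappa u_0^2\big)\le(1+6/F)\,P\kappa Y .
\end{equation}

\medskip\noindent\emph{Soundness.}
Suppose that the value is at most $\delta$. We show that
\begin{equation}\label{eq:no}
\OPT\ge(1-11/F)\cdot2(q/F)^2\,P\kappa Y .
\end{equation}
By Lemma~\ref{l:double}, some selection has cost $\OPT$. We may assume that this cost is at most $2(q/F)^2P\kappa Y$. By Lemma~\ref{l:cyclic}(3) and \eqref{eq:kappa}, the average number of distinct elements per batch then satisfies $\bar u\le2\sqrt F\,(q/F)\,u_0$.

For a batch $b$, define the \emph{list} $\cL_{b,i,c}(o)$ as the set of $a\in\Sigma$ such that $(i,o,a,c)$ is selected in $b$. A batch has $u_0$ lists, so the average list size is $\bar u/u_0$. Choose a batch $b$, a star $S$ and a cell $c$ independently and uniformly. By Lemma~\ref{l:stars}(1),
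\begin{equation}\label{eq:lists}
\E\Big[\sum_{i\in[F]}|\cL_{b,i,c}(o_i)|\Big]\le2F\,\frac{\bar u}{u_0}\le4\sqrt F\,q\le Fq .
\end{equation}
Call $(b,S,c)$ \emph{bad} if the sets $p_i(\cL_{b,i,c}(o_i))$, $i\in[F]$, are not pairwise disjoint. Put $\ell=2^LF^2q$. By Markov's inequality, the probability that one of the $F$ lists is longer than $\ell$ is at most $2^{-L}/F$. Now apply Lemma~\ref{l:stars}(3) for each $b$, $c$ and $i<i'$, replacing the lists longer than $\ell$ by empty lists. As $\ell^2\delta=O_F(1/\log s)$, for large $s$ we get
\begin{equation}\label{eq:bad}
\Pr[(b,S,c)\text{ is bad}]\le2^{-L}/F+F^2\ell^2\delta\le2\cdot2^{-L}/F .
\end{equation}

Take the run of $S$ in batch $b$, and map each selected element $(i,o_i,a,c)$ to the pair $(p_i(a),c)$. The resulting sequence $x_{b,S}$ has the form required by Lemma~\ref{l:many}. Let $\beta_{b,S}$ be its fraction of pieces with fewer than $q$ distinct pairs. Since $|C|=K_L$, inequality \eqref{eq:lists} gives $\E[u(x_{b,S})]\le FqK_L$.

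We claim that $\E[\beta_{b,S}]\le2/F$. Consider a step $\tau$ for which no triple $(b,S,\bar c_J(\tau))$ is bad, and let $\Lambda'$ be the set of labels in its piece. For $\lambda\in\Lambda'$, the triple $(b,S,c_\lambda(\tau))$ is not bad. So all elements selected in this step that map to $(\lambda,c_\lambda(\tau))$ have the same first coordinate, which we call $\iota(\lambda)$. For each $z\in Z$, the element selected from $R(S,\tau,z)$ gives a label $\lambda\in\Lambda'$ with $z_\lambda=\iota(\lambda)$. By Lemma~\ref{l:partition}, $|\Lambda'|>q$. The claim now follows from \eqref{eq:bad}, Claim~\ref{c:schedule}(2), and a union bound over $J$.

The $P\kappa|\cS|$ runs are disjoint contiguous parts of the selection. By Claim~\ref{c:depth}(2) and Lemma~\ref{l:many},
\[
\OPT\ge P\kappa|\cS|\cdot\E[w(x_{b,S})]\ge P\kappa|\cS|\,LMq^2\Big(1-\frac4F-\frac2F-\frac1q-\frac{4F^2}L\Big).
\]
Since $L=F^3$, $q\ge F$ and $|\cS|LM=2Y/F^2$, this proves \eqref{eq:no}.

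\medskip\noindent\emph{The gap.}
By \eqref{eq:size}, the ratio of the bound in \eqref{eq:no} to the bound in \eqref{eq:yes} is at least
\[
\frac{1-11/F}{1+6/F}\Big(1-\frac2F\Big)^2\cdot2\ln^2n .
\]
This exceeds $(2-\varepsilon)\ln^2n$ when $F$ is large enough.
\end{proof}

\subsection{Proof of Lemma~\ref{l:one}}\label{s:one}

An entry whose symbol occurs earlier in the same piece has reuse cost below $F$. Such entries contribute at most $F\Theta m$. For any other entry with a previous occurrence, let $B$ be the smallest block that contains both occurrences, and charge the entry to $B$. Different steps of a $0$-block visit different cells, so $B$ is a $j$-block with $j\ge1$.

Fix a $j$-block $B$ with $j\ge1$. Coordinate $j$ of $c_\lambda$ is constant on each sub-block; call it the \emph{value} of that sub-block. Within a sub-block, the coordinates below $j$ take all $K_{j-1}$ combinations. So a sub-block has at most $FK_{j-1}$ distinct symbols. Two sub-blocks of $B$ have the same symbols if their values agree, and disjoint symbols otherwise.

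For a sub-block $B'$, take the latest earlier sub-block of $B$ with the same value. Let $\nu(B')$ be the number of distinct values from that sub-block through $B'$, or $0$ if there is no such sub-block. Only first occurrences within $B'$ are charged to $B$, and together they cost at most $\nu(B')(FK_{j-1})^2$.

We sum $\nu$ over one round. The $g$-th sub-block of the sweep of $\lambda$ has $\nu\le g+2$. Indeed, the previous sweep ended with the same $g$ values in reverse order, and at most two rest values occur in between. In the first round of $B$, at most $g+1$ values have appeared at all by this point. The round also has $(F-1)k_j$ sub-blocks in which $\lambda$ rests. All but at most two of them directly follow a sub-block of the same value and have $\nu=1$. The exceptions have $\nu\le k_j$. The sum is thus at most
\[
\frac{k_j(k_j+1)}2+2k_j+(F-1)k_j+2k_j=\frac{k_j^2}2\Big(1+\frac{2F+7}{k_j}\Big)\le\frac{k_j^2}2\Big(1+\frac1F\Big),
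\]
because $k_j\ge2F^3$. Hence the entries charged to $j$-blocks cost at most
\[
n_jN_j\,(FK_{j-1})^2\,(1+1/F)\,k_j^2/2=(1+1/F)\,F^2M/2,
\]
by Claim~\ref{c:schedule}(1). Summing over $j\in[L]$ proves the lemma.\qed

\subsection{Proof of Lemma~\ref{l:many}}\label{s:many}

For a $j$-block $B$, let $U(B)$ be the set of pairs that occur in $B$, and put $\mu(B)=|U(B)|/K_j$. Let $\beta(B)$ be the fraction of the pieces of $B$ with fewer than $q$ distinct pairs. For each label $\lambda$, the coordinates of $c_\lambda$ above $j$ are constant on $B$. So each label belongs to at most $K_j$ pairs of $U(B)$. For $j\ge1$, define
\[
\Delta(B)=\mu(B)-\frac1{|\cD_j|}\sum_{B'}\mu(B'),
\]
where $B'$ ranges over the sub-blocks of $B$.

This quantity measures how often the sequence skips a pair that it uses elsewhere in $B$. Say that $(\lambda,c)\in U(B)$ is \emph{available} in a sub-block $B'$ if coordinate $j$ of $c_\lambda$ equals $c[j]$ on $B'$. A pair can occur only where it is available. A \emph{miss} consists of a pair in $U(B)$ and a sub-block in which it is available but does not occur.

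\begin{claim}\label{c:miss}
A $j$-block $B$ with $j\ge1$ has exactly $FN_jK_j\Delta(B)$ misses. Every block $B$ satisfies $\mu(B)\ge q(1-\beta(B))$.
\end{claim}
\begin{proof}
A pair $(\lambda,c)$ is available once in each of the $N_j$ sweeps of $\lambda$. It is also available in $(F-1)k_j$ further sub-blocks in each of the $N_j/k_j$ rounds with $\rho=c[j]$. This makes $FN_j$ sub-blocks in all. Since $|\cD_j|K_{j-1}=FN_jK_j$, the number of misses is
\[
FN_j|U(B)|-\sum_{B'}|U(B')|=FN_jK_j\Delta(B).
\]
In particular $\Delta(B)\ge0$. The second statement holds for $0$-blocks, because their pieces have disjoint sets of pairs. It follows for all blocks by induction on $j$.
\end{proof}

As before, charge an entry to the smallest block that contains it and its previous occurrence.

\begin{claim}\label{c:block}
The entries charged to a $j$-block $B$ with $j\ge1$ have total reuse cost at least
\[
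N_jK_j^2\Big(q^2\Big(1-2\beta(B)-\frac2F-\frac1q\Big)-4Fq\,\Delta(B)\Big).
\]
\end{claim}
\begin{proof}
Let $\xi=\min\{\mu(B),q\}$, and fix a set $X\subseteq U(B)$ of size $\xi K_j$. By Claim~\ref{c:miss}, $q(1-\beta(B))\le\xi\le q$. For $\varphi\in\Lambda^*$, call $\varphi(\lambda)$ the \emph{class} of $(\lambda,c)$. Let $s_\varphi$ count the $(v,v')\in X\times X$ whose two members lie in different classes. At most $|X|K_j$ of all $(v,v')$ have equal labels. So the average of $s_\varphi$ over $\varphi$ is at least $(1-1/F)|X|^2-|X|K_j$. Let $t_\rho$ count the $(\lambda,c)\in X$ with $c[j]=\rho$. Its average over $\rho$ is $|X|/k_j$.

Fix $(\varphi,\rho,y)$ with $y<2F$, and consider the consecutive rounds $(\varphi,\rho,y)$ and $(\varphi,\rho,y+1)$. Let $X'$ consist of the $(\lambda,c)\in X$ that have $c[j]\ne\rho$ and occur in both rounds. A member $v$ of $X'$ occurs in exactly one sub-block of each of the two rounds, during the sweep of its class. Every other class makes a complete sweep between these two sub-blocks: the later classes in the first round, and the earlier classes in the second. So every member of $X'$ from another class occurs in between. The first occurrence of $v$ in the second round is charged to $B$, and its reuse cost counts all those members. Summed over $v\in X'$, these costs are at least
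\[
s_\varphi-2|X|\cdot|X\setminus X'| .
\]
Moreover, $|X\setminus X'|$ is at most $t_\rho$ plus the number of misses in the two rounds.

Now sum over the $(1-\frac1{2F})N_j$ triples $(\varphi,\rho,y)$. No entry is counted twice, and each miss is counted at most twice. By Claim~\ref{c:miss}, the total is at least
\[
\Big(1-\frac1{2F}\Big)N_j\Big(\Big(1-\frac1F-\frac2{k_j}\Big)|X|^2-|X|K_j\Big)-4|X|\,FN_jK_j\Delta(B).
\]
As $k_j\ge4F$, this is at least $N_jK_j^2\big((1-2/F)\xi^2-\xi-4F\xi\Delta(B)\big)$. The claim follows from $\xi\le q$, $\Delta(B)\ge0$ and $\xi^2\ge q^2(1-2\beta(B))$.
\end{proof}

Let $\mu_j$ be the average of $\mu(B)$ over all $j$-blocks. Over these blocks, $\Delta(B)$ has average $\mu_j-\mu_{j-1}$ and $\beta(B)$ has average $\beta$. By Claims~\ref{c:block} and~\ref{c:schedule}(1),
\[
w(x)\ge\sum_{j=1}^LM\Big(q^2\Big(1-2\beta-\frac2F-\frac1q\Big)-4Fq(\mu_j-\mu_{j-1})\Big).
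\]
The differences add up to $\mu_L-\mu_0\le\mu_L=u(x)/K_L$. This proves the lemma.\qed

\subsection{Proofs of Lemmas~\ref{l:stars} and~\ref{l:partition}}\label{s:tools}

\begin{proof}[Proof of Lemma~\ref{l:stars}]
Pick a right vertex with probability proportional to its degree, and pick edges $\eta_1,\dots,\eta_F$ at it, independently and uniformly. Let $v_i$ be the left end of $\eta_i$. Let $o_i$ be a fresh uniformly random edge at $v_i$, and put $p_i=p_{\eta_i}$. This experiment has at most $s^{2F}$ outcomes. Include an outcome of probability $p$ in $\cS$ with multiplicity $\lfloor2s^{2F}p\rfloor$. Then $s^{2F}\le|\cS|\le2s^{2F}$, and the frequency of any event in $\cS$ is at most twice its probability.

Each $\eta_i$ is uniform in $E$, and hence so is each $o_i$. This gives (1). For (2), let $a(o)$ be the label of the left end of $o$ in a labeling that satisfies all edges.

For (3), label each left vertex $v$ by picking a random edge $o$ at $v$ and a random $a(v)\in\cL(o)$. Use an arbitrary label if the list is empty. Define $a'$ from $\cL'$ in the same way, independently. Given $\eta_i$ and $\eta_{i'}$, the edges picked for $a(v_i)$ and $a'(v_{i'})$ are distributed as $(o_i,o_{i'})$. So if the projected lists meet with probability $p$, then $p_i(a(v_i))$ and $p_{i'}(a'(v_{i'}))$ are defined and equal with probability at least $p/\ell^2$. Now label the left side by $a$. Label each right vertex by $p_\eta(a'(v))$ for a random edge $\eta$ at it, where $v$ is the left end of $\eta$ (arbitrarily if this is undefined). In expectation, this labeling satisfies at least a $p/\ell^2$ fraction of the edges. Hence $p\le\ell^2\delta$.
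\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:partition}]
We recall the splitting construction of \cite{NSS95}. There is an explicit family of at most $2H$ maps $\Lambda\to[q^2]$ such that each set of at most $q$ labels is mapped injectively by one of them \cite{FKS84}. Put $b=\lceil\log_2q\rceil$ and $q'=\lceil q/b\rceil$.

First build a set $Z'\subseteq[F]^{q^2}$ that has the required property for sets of $q'$ coordinates. There are at most $(Fq^2)^{q'}=2^{O(q)}$ demands, and a random vector meets each of them with probability $(1-1/F)^{q'}$. By conditional expectations we can repeatedly find a vector that meets at least this fraction of the remaining demands. This takes time $2^{O(q)}$ and gives $|Z'|\le O(q)\big(\frac F{F-1}\big)^{q'}$.

A member of $Z$ is specified by a map from the family, a division of $[q^2]$ into $b$ intervals, and one vector of $Z'$ for each interval. Its entry at $\lambda$ is read at the image of $\lambda$, from the vector of the interval containing that image. Given $\Lambda'$ and $\iota$, choose a map that is injective on $\Lambda'$, a division with at most $q'$ images in each interval, and a suitable vector for each interval. This gives the required $z$. Finally,
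\[
|Z|\le2H\,(q^2+1)^b\,|Z'|^b\le\Big(\frac F{F-1}\Big)^qH\cdot2^{O(\log^2q)},
\]
and $2^{O(\log^2q)}=H^{o(1)}$.
\end{proof}

\section{Proof of Theorem~\ref{t:online}}\label{s:online}

Fix a deterministic online algorithm, and put $j=\lfloor r/2\rfloor+1$. The adversary issues every request twice. After the second copy it knows the element selected in Lemma~\ref{l:double}, so it can maintain the move-to-front list $\omega$ of that selection.

The adversary works in phases. At the start of a phase, let $R$ be the set of the last $r$ elements of $\omega$. The adversary repeats the following $j$ times: request $R$ twice, and remove the selected element from $R$. An element never moves forward in $\omega$ before it is selected. So all $j$ depths are at least $n-r$. By Lemma~\ref{l:double}, the algorithm pays at least $Pj(n-r)$ over $P$ phases.

The request sequence is now fixed. In each phase, the last requested set $B$ has $r-j+1$ elements and is contained in every request of the phase. Consider the following offline solution. It moves to a uniformly random permutation $\sigma$, at cost at most $n^2$. In each phase it brings the earliest element of $B$ in $\sigma$ to the front, and afterwards returns it to its place. The expected position of that element is $(n+1)/(|B|+1)$. Therefore
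\[
\OPT\le n^2+P\Big(\frac{2(n+1)}{r-j+2}+2j\Big).
\]
Let $P\to\infty$. The resulting lower bound on the competitive ratio tends, as $n\to\infty$, to
\[
\frac{j(r-j+2)}2=\frac{(\lfloor r/2\rfloor+1)(\lceil r/2\rceil+1)}2>\frac{r^2}8 .
\]
This proves the theorem.\qed

\section{Concluding Remarks}

Unless $\mathrm P=\mathrm{NP}$, the best polynomial-time ratio for \MM{} is $(2+o(1))\ln^2n$, and it is $\Theta(r^2)$ for fixed $r$. We have not determined the leading constant for fixed $r$: for $r\ge4$ the threshold lies between $r^2$ and $2r^2$. The reduction of Section~\ref{s:hard} does not settle this, since its requests are much larger than the covering gap they create. In the online setting the deterministic ratio is $\Theta(r^2)$. Our adversary adapts to the algorithm, so it remains open whether randomization gives $o(r^2)$ against an oblivious adversary.

\end{document}
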